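\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H^{n-1}}

\begin{document}
\title{The best shapes for insulation by a layer of constant thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.}
A conductor $D\subset\R^n$, with the volume of a ball of radius $R$, is covered by an insulating layer of thickness $\delta$ and loses heat by convection with coefficient $\beta$. Della Pietra, Nitsch and Trombetti asked whether some $D$ minimizes the heat dispersion. We prove that a minimizer exists if and only if $\beta(R+\delta)\le n-2$, and that it is then a ball. In all other cases the infimum is the Newtonian capacity of the ball. In the plane, the disk is optimal among connected sets if and only if $\beta(R+\delta)\le1$, and among convex sets if and only if $\beta\delta\le1$. We also show that, for given perimeter, the segment is optimal among planar convex sets with a rotational symmetry.
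\end{abstract}

\section{Introduction}

The simplest way to protect a hot body from heat loss is to cover it with a coating of uniform thickness. Once the coating is chosen, the loss depends only on the shape of the body, and one expects a ball to lose the least for its volume. In this paper we find out exactly when this is so.

Let $D\subset\R^n$, $n\ge2$, be a bounded set (the conductor), and let $\Omega\supset\bar D$ be a bounded open set of finite perimeter (the conductor together with its insulator). Given $\beta>0$, the heat dispersion is
\begin{equation}\label{disp}
I_\beta(D;\Omega)=\inf\left\{\int_\Omega|\nabla\varphi|^2dx+\beta\int_{\de^*\Omega}\varphi^2\,d\HH:\ \varphi\ge1\text{ on }\bar D\right\}.
\end{equation}
As is usual for capacities, we give a meaning to the constraint by taking $\varphi$ Lipschitz on $\R^n$. For smooth sets the minimizer is the temperature $u$, which solves
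\begin{equation}\label{pde}
\Delta u=0\ \text{ in }\Omega\setminus\bar D,\qquad u=1\ \text{ on }\bar D,\qquad \de_\nu u+\beta u=0\ \text{ on }\de\Omega .
\end{equation}
A coating of thickness $\delta>0$ corresponds to $\Omega=D+\delta B$, where $B$ is the open unit ball, and we write $I_{\beta,\delta}(D)=I_\beta(D;D+\delta B)$.

Della Pietra, Nitsch and Trombetti \cite{dnt} found the worst shapes: the disk maximizes $I_{\beta,\delta}$ for given perimeter, and the ball does so among convex sets of given mean width. Related problems are studied in \cite{acnt,ba,ck}. About the best shapes, three questions were left in \cite{dnt}. The third, in which $D$ and $\Omega$ vary under volume constraints only, was answered by Bucur, Nahon, Nitsch and Trombetti \cite{bnnt}. The first asks for the minimum of $I_{\beta,\delta}$ among planar convex sets of given perimeter. The second asks whether $I_{\beta,\delta}$ has a minimum among sets of given volume, the ball being suggested as the answer at least for large $\beta$. To our knowledge these two have remained open. Symmetrization does not settle the second, because it makes the layer thicker.

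In Section~\ref{secn} we answer the second question in every dimension. Among bounded open sets with $|D|=|B_R|$,
\[
\inf I_{\beta,\delta}(D)=
\begin{cases}
I_{\beta,\delta}(B_R),\ \text{attained only by balls,}&\text{if }\beta(R+\delta)\le n-2,\\
\operatorname{Cap}(B_R),\ \text{not attained,}&\text{if }\beta(R+\delta)>n-2,
\end{cases}
\]
where $\operatorname{Cap}(B_R)=n(n-2)\omega_nR^{n-2}$ and $\omega_n=|B|$. Thus large values of $\beta$ are precisely those for which the ball fails. The lower bound comes from an extension of \cite[Theorem 1]{bnnt} to insulators whose thickness is everywhere at least $\delta$.

If $n\ge3$, nothing changes when $D$ is required to be connected. The plane behaves differently and is treated in Section~\ref{sec2}. There the disk is optimal among connected sets exactly when $\beta(R+\delta)\le1$, and among convex sets exactly when $\beta\delta\le1$. For $\beta\delta>1$ regular polygons with many sides do better. In the same section we give a partial answer to the first question: for all $\beta$ and $\delta$, the segment is optimal among convex sets with a rotational symmetry, in particular among centrally symmetric ones.

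The main tool is developed in Section~\ref{secset}. It combines the level set method of Bossel and Daners \cite{bo,da}, as applied to insulation in \cite{bnnt}, with a system of rays obtained from optimal transport. The rays are a Euclidean version of the needle decompositions of Klartag \cite{kl} and Cavalletti and Manini \cite{cm}, and they carry the information on the thickness. The last section lists what remains open.

\section{The insulating problem}\label{secset}

We denote by $E(\varphi)$ the energy in \eqref{disp}, by $P$ the perimeter, and by $\sigma$ the surface measure on the unit sphere $S$. Recall that $D+\delta B$ has finite perimeter for every bounded $D$. By truncation and mollification, it is enough to consider smooth $\varphi$ with $0\le\varphi\le1$ and $\varphi=1$ near $\bar D$.

Throughout, $\rho=R+\delta$. Solving \eqref{pde} for concentric balls gives
\[
f(r):=I_\beta(B_R;B_r)=n\omega_n\Big(\Phi(r)+\frac1{\beta r^{n-1}}\Big)^{-1},\qquad \Phi(r)=\int_R^rs^{1-n}ds,
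\]
and we use this formula for all $r\ge R$. We have $f'>0$ for $\beta r<n-1$ and $f'<0$ for $\beta r>n-1$. Moreover $f(\infty)=\operatorname{Cap}(B_R)$, and
\begin{equation}\label{thr}
f(r)\le f(\infty)\iff\beta r\le n-2 .
\end{equation}
If $0<c\le f(M)$, the function $q_c(r)=r^{1-n}\big(n\omega_n/c-\Phi(r)\big)^{-1}$ is positive on $[R,M]$ and satisfies
\begin{equation}\label{q}
(r^{n-1}q_c)'=r^{n-1}q_c^2,\qquad n\omega_nR^{n-1}q_c(R)=c,\qquad \operatorname{sign}(q_c-\beta)=\operatorname{sign}(c-f).
\end{equation}

\subsection{A system of rays}

\begin{lemma}\label{rays}
Let $D$ be bounded and open, with $|D|=|B_R|$. There is a Borel map $z:S\to\bar D$ such that, for every Borel function $g\ge0$,
\[
\int_S\int_0^\infty g(z(\nu)+t\nu)\,(R+t)^{n-1}dt\,d\sigma(\nu)\le\int_{\R^n\setminus\bar D}g\,dx .
\]
\end{lemma}

\begin{proof}
Brenier's theorem \cite{br} states that a compactly supported absolutely continuous measure is carried to any compactly supported measure of equal mass by the gradient of a convex function $b:\R^n\to\R$. We apply it to Lebesgue measure on $D$ and to $\frac{R^n}n\sigma$. Let $\Gamma$ be the support of the image of the first measure under $x\mapsto(x,\nabla b(x))$. This compact subset of $\bar D\times S$ projects onto both factors and lies in the subdifferential of $b$. Put
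\[
k(\nu)=\max_{x\in\bar D}\,\big(x\cdot\nu-b(x)\big),\qquad\nu\in S.
\]
If $(x,\nu)\in\Gamma$, then $\nu$ minimizes $\nu'\mapsto k(\nu')-x\cdot\nu'$ on $S$.

The function $k$ is semiconvex. By Alexandrov's theorem it is twice differentiable on a Borel set $S_0$ of full measure. We may take $S_0$ to be a countable union of sets on which $\nabla_Sk$ is Lipschitz, so that the area formula applies on $S_0\times\R$ to
\[
X(\nu,s)=\nabla_Sk(\nu)+s\nu .
\]
Let $\nu\in S_0$. By the minimality above, each $x$ with $(x,\nu)\in\Gamma$ equals $X(\nu,s)$ for some $s$ with $\nabla^2_Sk(\nu)+s\,\mathrm{Id}\ge0$. Let $s_-(\nu)$ and $s_+(\nu)$ be the least and the greatest of these $s$, and define $z(\nu)=X(\nu,s_+(\nu))$.

For $s>s_-$ the Jacobian of $X$ is $\det(\nabla_S^2k+s\,\mathrm{Id})=:H(\nu,s)^{n-1}$, and $\de_sH\ge1$ by the arithmetic--geometric mean inequality. Hence, for Borel $A\subset S_0$,
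\[
\frac{R^n}n\sigma(A)=|\{x\in D:\nabla b(x)\in A\}|\le\int_A\int_{s_-}^{s_+}H^{n-1}ds\,d\sigma\le\int_A\frac{H(\nu,s_+)^n}n\,d\sigma .
\]
So for almost every $\nu$ we have $H(\nu,s_+)\ge R$, and then $H(\nu,s_++t)\ge R+t$.

Finally, let $(x,\nu),(x',\nu')\in\Gamma$ and $x+t\nu=x'+t'\nu'$, with $t>0$ and $t'\ge0$. Monotonicity of the subdifferential gives
\[
0\le(x-x')\cdot(\nu-\nu')=-(t+t')(1-\nu\cdot\nu'),
\]
so $\nu=\nu'$. The rays $\{z(\nu)+t\nu:t>0\}$ are therefore pairwise disjoint. They also avoid $\bar D$, by the case $t'=0$ and the maximality of $s_+$. The area formula concludes the proof.
\end{proof}

\subsection{A lower bound for the heat dispersion}

Let $D$ be open with $|D|=|B_R|$, and suppose that $D+\delta B\subset\Omega$ and $|\Omega|\le|B_M|$. Let $m$ be a positive Borel function on $[R,M]$ such that
\begin{equation}\label{m}
P(U)\ge n\omega_n\,m(r)\qquad\text{whenever }D\subset U\subset\Omega\text{ and }|U|=|B_r| .
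\end{equation}
The choice $m(r)=r^{n-1}$ is always possible. Set
\[
T(r)=\beta r^{n-1}-\beta^2\int_R^rs^{n-1}ds .
\]

\begin{prop}\label{main}
Let $a\in[R,\rho]$, with $a=R$ or $\beta a\le n-1$. For every Borel function $\psi:[R,M]\to[0,\beta]$,
\begin{equation}\label{bound}
I_\beta(D;\Omega)\ge f(a)+n\omega_n\inf_{R\le r\le M}\Big[\psi(r)m(r)-\int_R^r\psi^2s^{n-1}ds-T(\min\{r,a\})\Big].
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be a smooth test function as above. For $0<\tau<1$ put $U_\tau=\Omega\cap\{\varphi>\tau\}$, and define $r_\tau\in[R,M]$ by $|U_\tau|=|B_{r_\tau}|$. Let $G$ be the set of points of $\Omega$ where $0<\varphi<1$, with the level sets of positive measure removed. Put $\Psi(x)=\psi(r_{\varphi(x)})$ on $G$ and $\Psi=0$ elsewhere. The image of Lebesgue measure on $G$ under $x\mapsto r_{\varphi(x)}$ is at most $n\omega_ns^{n-1}ds$, so
\[
\int_{U_\tau}\Psi^2dx\le n\omega_n\int_R^{r_\tau}\psi^2s^{n-1}ds .
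\]
Since $\Psi\le\beta$, we have
\[
|\nabla\varphi|^2\ge2\Psi\varphi|\nabla\varphi|-\Psi^2\varphi^2+(|\nabla\varphi|-\beta\varphi)_+^2 .
\]
For almost every $\tau$, $P(U_\tau)\le\HH(\Omega\cap\{\varphi=\tau\})+\HH(\de^*\Omega\cap\{\varphi>\tau\})$. The coarea formula, the bound $\psi\le\beta$ and \eqref{m} then give
\[
E(\varphi)\ge n\omega_n\int_0^12\tau\Big[\psi(r_\tau)m(r_\tau)-\int_R^{r_\tau}\psi^2s^{n-1}ds\Big]d\tau+\int_\Omega(|\nabla\varphi|-\beta\varphi)_+^2dx .
\]
It remains to show that
\begin{equation}\label{rem}
\int_\Omega(|\nabla\varphi|-\beta\varphi)_+^2dx\ge f(a)-n\omega_n\int_0^12\tau\,T(\min\{r_\tau,a\})\,d\tau .
\end{equation}
If $a=R$ the right-hand side is zero. Otherwise $f$ increases on $[R,a]$, so $\eta=q_{f(a)}-\beta$ is nonnegative there and $\eta(a)=0$. On the shell $R\le|x|<a$ define
\[
v(r\nu)=\varphi\big(z(\nu)+(r-R)\nu\big).
\]
The argument of $\varphi$ lies in $\Omega$, because $r-R<\delta$. We apply Lemma~\ref{rays} and the inequality
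\[
(|v_r|-\beta v)_+^2\ge-2\eta vv_r-(2\beta\eta+\eta^2)v^2,
\]
and integrate by parts in $r$, using \eqref{q} and $v=1$ on $\de B_R$. This gives
\begin{equation}\label{rem2}
\int_\Omega(|\nabla\varphi|-\beta\varphi)_+^2dx\ge f(a)-n\omega_nT(R)-\int_{B_a\setminus B_R}v^2\,\frac{T'(|x|)}{|x|^{n-1}}\,dx .
\end{equation}
By Lemma~\ref{rays} again, $|\{v>\tau\}|\le|U_\tau\setminus\bar D|\le|B_{r_\tau}\setminus B_R|$. The weight $r^{1-n}T'(r)=\beta\big(\frac{n-1}r-\beta\big)$ is nonnegative and decreasing on $[R,a]$. Its integral over $\{v>\tau\}$ is therefore at most $n\omega_n\big(T(\min\{r_\tau,a\})-T(R)\big)$. Multiplying by $2\tau$, integrating, and inserting the result in \eqref{rem2}, we obtain \eqref{rem}.
\end{proof}

\section{Minimization of the heat dispersion: the $n$-dimensional case}\label{secn}

We first let the insulator vary too, subject to a minimal thickness.

\begin{theorem}\label{thick}
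Let $D$ be open, $|D|=|B_R|$, $D+\delta B\subset\Omega$ and $|\Omega|\le|B_M|$. Then
\[
I_\beta(D;\Omega)\ge\min\{I_\beta(B_R;B_{R+\delta}),\,I_\beta(B_R;B_M)\},
\]
and the inequality is strict unless $\bar D$ is a ball.
\end{theorem}

\begin{proof}
By the Brunn--Minkowski inequality, $M\ge\rho$. Let $c=\min\{f(\rho),f(M)\}$, and let $a\le\rho$ be the least $r\ge R$ with $f(r)\ge c$. By the monotonicity properties of $f$, we have $f\ge c$ on $[a,M]$. If $a>R$, then $f(a)=c$ and $\beta a\le n-1$.

In Proposition~\ref{main} take $m=r^{n-1}$ and $\psi=\min\{q_c,\beta\}$, so that $\psi=\beta$ on $[R,a)$ and $\psi=q_c$ on $[a,M]$. By \eqref{q} the bracket in \eqref{bound} is identically $(c-f(a))/(n\omega_n)$. Hence $I_\beta(D;\Omega)\ge c$.

If $\bar D$ is not a ball, the open set $D$ is not equivalent to a ball, so $P(D)>P(B_R)$. By lower semicontinuity of the perimeter, for some $\eps\in(0,\delta)$ we may replace $m$ by $(1+\eps)^2m$ on $[R,R+\eps]$. Replace also $\psi$ by $\psi/(1+\eps)$ on this interval. The bracket increases by at least a fixed positive amount: through its first term if $r\le R+\eps$, and through its second term otherwise.
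\end{proof}

We can now answer Open Problem 2 of \cite{dnt}.

\begin{theorem}\label{volume}
Let $n\ge2$, and let $D$ range over the bounded open sets with $|D|=|B_R|$.
\begin{itemize}
\item[(i)] If $\beta(R+\delta)\le n-2$, then $I_{\beta,\delta}(D)\ge I_{\beta,\delta}(B_R)$, with equality only if $\bar D$ is a ball.
\item[(ii)] If $\beta(R+\delta)>n-2$, then $\inf I_{\beta,\delta}(D)=\operatorname{Cap}(B_R)$, and the infimum is not attained. For $n\ge3$ the same holds among connected sets.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), \eqref{thr} gives $f(M)\ge\min\{f(\rho),f(\infty)\}=f(\rho)$ for all $M\ge\rho$, and Theorem~\ref{thick} applies. In case (ii), $f>f(\infty)$ on $[\rho,\infty)$, so the same theorem gives $I_{\beta,\delta}(D)>\operatorname{Cap}(B_R)$ for every $D$.

Now fix $\eps>0$. Choose $\varphi\in C_c^\infty(\R^n)$ with $\varphi\ge1$ on $\bar B_R$ and $\int|\nabla\varphi|^2<\operatorname{Cap}(B_R)+\eps$. Choose a finite set $Z$ with $\operatorname{supp}\varphi\subset Z+\delta B$. If $n\ge3$, add to $Z$ the segments joining its points to the origin. In either case $Z$ has zero capacity, so there is $\zeta\in C^\infty_c(Z+\delta B)$ with $\zeta=1$ near $Z$ and $\int|\nabla\zeta|^2<\eps$.

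Let $D=B_{R'}\cup(Z+\eta B)$, where $\eta$ is small and $R'\le R$ is chosen so that $|D|=|B_R|$. This set is connected if $n\ge3$. The function $\max\{\varphi,\zeta\}$ is admissible and has compact support in $D+\delta B$. Hence $I_{\beta,\delta}(D)<\operatorname{Cap}(B_R)+2\eps$.
\end{proof}

\section{The planar case}\label{sec2}

\subsection{Connected sets of given area}

In the plane a segment has positive capacity, and the last construction cannot be made connected. This changes the threshold.

\begin{theorem}\label{conn}
The disk $B_R$ minimizes $I_{\beta,\delta}$ among bounded connected open sets $D\subset\R^2$ of area $\pi R^2$ if and only if $\beta(R+\delta)\le1$. In that case the closure of every minimizer is a disk.
\end{theorem}

The proof uses the following lemma.

\begin{lemma}\label{ode}
Let $0<R<1$, $p>R$, $L=1+p-R$ and $m(r)=\max\{r,p\}$. The solution of
\begin{equation}\label{Y}
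Y'=(1-r)_++\frac{rY^2}{m^2},\qquad Y(R)=R,
\end{equation}
exists on $[R,L]$ and satisfies $0<Y<m$ there.
\end{lemma}

\begin{proof}
The solution is increasing. For $r\le1$ the function $Z=r-Y$ satisfies $Z'=r(1-Y^2/m^2)$, with $Z(R)=0$ and $Z'(R)>0$. Hence $Z>0$ and $Z'\ge r(1-r^2/m^2)$ on $(R,1]$. This proves the claim on $[R,1]$.

For $r\ge1$ we have $1/Y(r)=1/Y(1)-\int_1^rs\,m^{-2}ds$, and $1/Y(1)>1+Z(1)$. The function $G(r)=1/m(r)+\int_1^rs\,m^{-2}ds$ is nondecreasing for $r\ge 1$. So it suffices to prove
\begin{equation}\label{goal}
Z(1)\ge G(L)-1 .
\end{equation}
We use $\log x\le\frac12(x-1/x)$ for $x\ge1$.

Suppose $p\le1$, and put $\ell=p-R$. Then
\[
G(L)-1=\log(1+\ell)-\frac\ell{1+\ell}\le\frac{\ell^2}{2(1+\ell)},\qquad
Z(p)\ge\frac{(p^2-R^2)^2}{4p^2}\ge\frac{\ell^2}4(1+2R).
\]
On $[p,1]$ we have $Z'=Z(r+Y)/r\ge Z$, so $Z(1)\ge(2-p)Z(p)$. Now \eqref{goal} follows from
\[
(2-p)(1+2R)(1+\ell)\ge1+(1-p)+2R+\ell\ge2 .
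\]

Suppose $p>1$, and put $k=p-1$, $d=1-R$. Then
\begin{gather*}
G(L)-1=-\frac{k^2}{2p^2}+\log\Big(1+\frac dp\Big)-\frac d{p(p+d)}\le\frac{d(2k+d)}{2p(p+d)},\\
Z(1)\ge\frac{(1-R^2)(2p^2-1-R^2)}{4p^2}\ge\frac{d(2-d)(4k+d)}{4p^2}.
\end{gather*}
Since $0<d<1$, we have $(2-d)(p+d)(4k+d)\ge(2+k)(4k+d)\ge2p(2k+d)$, which gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conn}]
Let $\beta\rho\le1$. By scaling we may assume $\beta=1$. Suppose that $\bar D$ is not a disk. Then its convex hull has perimeter $2\pi p$ with $p>R$. By Steiner's formula and the isoperimetric inequality, $|D+\delta B|\le\pi M^2$ with $M=p+\delta\le L$.

As $D$ is connected, its projection on any line coincides with that of its convex hull. As $D$ is open, the indicator of a bounded set $U\supset D$ has essential variation at least $2$ on every line meeting $D$. Averaging over all directions and using Cauchy's formula gives $P(U)\ge2\pi p$. So \eqref{m} holds with $m=\max\{r,p\}$.

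By Lemma~\ref{ode} and continuous dependence, for small $\eps>0$ the solution of the equation in \eqref{Y} with $Y(R)=R+\eps$ still satisfies $0<Y<m$ on $[R,L]$. Take $\psi=Y/m$ and $a=\rho$. Since $T'=1-r$ and $T(R)=R$,
\[
\psi(r)m(r)-\int_R^r\psi^2s\,ds=\eps+T(\min\{r,1\})\ge\eps+T(\min\{r,\rho\}).
\]
Proposition~\ref{main} gives $I_{\beta,\delta}(D)\ge f(\rho)+2\pi\eps$.

Now let $\beta\rho>1$, so that $f'(\rho)<0$. We attach $N$ spikes of length $\ell=N^{-3/2}$ to the disk, with $N$ large. Below, $C$ denotes constants independent of $N$. Let $x_1,\dots,x_N$ be equally spaced on $\de B_{R+\ell}$, and put
\[
D=B_{R'}\cup\bigcup_j\{x\in B_{R+\ell}:\operatorname{dist}(x,[0,x_j])<\eta\},
\]
where $\eta<\ell$ is very small and $R'<R$ restores the area. With $\Omega=D+\delta B$ and $\rho'=\rho+\ell$, we have $B_{\rho'-CN^{-2}}\subset\Omega\subset B_{\rho'}$, because $x_j\in\bar D$.

If $y\in\de^*\Omega$ has outer normal $\nu$, then $y-\delta\nu\in\bar D$. Squaring $|y-\delta\nu|\le\rho'-\delta$ gives $y\cdot\nu\ge\rho'-CN^{-2}$. Since $\int_{\de^*\Omega}y\cdot\nu=2|\Omega|$, it follows that $P(\Omega)\le2\pi\rho'+CN^{-2}$.

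Let $u$ be the temperature for $(B_R,B_{\rho'})$. The set $\bar D\setminus B_R$ lies within distance $3\ell$ of the points $x_j$, so
\[
u+C\ell\sum_j\Big(2-\frac{|x-x_j|}{3\ell}\Big)_+
\]
is admissible. The added term has bounded gradient, vanishes on $\de\Omega$, and has support of area $O(N\ell^2)=O(N^{-2})$. Hence
\[
I_{\beta,\delta}(D)\le f(\rho')+CN^{-2}=f(\rho)+f'(\rho)N^{-3/2}+O(N^{-2})<f(\rho).\qedhere
\]
\end{proof}

\subsection{Convex sets of given area}

Let $K$ be a compact convex set of perimeter $2\pi p>0$, with support function $h(\theta)$. Convolving $h$ with the heat kernel of the circle gives smooth convex sets $K_\eps\to K$ with the same perimeter and rotational symmetries. A test function equal to $1$ near $K$ is admissible for $K_\eps$ when $\eps$ is small, so $I_{\beta,\delta}(K)\ge\limsup I_{\beta,\delta}(K_\eps)$.

In proving lower bounds we may therefore assume that the radius of curvature $\lambda=h+h''$ is smooth and positive. As coordinates in the layer we use the normal angle $\theta$ and the distance $t$ from $K$. With $J=\lambda+t$,
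\[
dx=J\,d\theta\,dt,\qquad|\nabla\varphi|^2=\varphi_t^2+\varphi_s^2,\qquad\varphi_s:=\varphi_\theta/J .
\]

\begin{theorem}\label{convex}
The disk minimizes $I_{\beta,\delta}$ among planar convex bodies of given area if and only if $\beta\delta\le1$, and it is then the only minimizer. If $\beta\delta>1$, every regular polygon of the same area with sufficiently many sides has smaller dispersion.
\end{theorem}

\begin{proof}
Let $|K|=\pi R^2$. We use Thomson's principle, with a flux that is uniform across each parallel curve. Let $F$ be the primitive of $\lambda-p$ with mean zero. In terms of the Fourier coefficients $h_k$ of $h$,
\[
\frac1{2\pi}\int_0^{2\pi}F^2d\theta=\sum_{k\ne0}\frac{(k^2-1)^2}{k^2}|h_k|^2\le\sum_{k\ne0}(k^2-1)|h_k|^2=p^2-R^2 .
\]
Put $r=p+t$, so that $J=r+F'$ and $\de_t(J/r)=-F'/r^2$. Integrating $\frac d{dt}\int\varphi J/r\,d\theta$ over $(0,\delta)$ gives
\[
2\pi=\frac1{p+\delta}\int_{\de\Omega}\varphi\,d\mathcal H^1-\int_{\Omega\setminus K}\Big(\frac{\varphi_t}r+\frac{F\varphi_s}{r^2}\Big)dx .
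\]
Since $\int F^2J\,d\theta=r\int F^2d\theta$, the Cauchy--Schwarz inequality yields
\[
\frac{2\pi}{I_{\beta,\delta}(K)}\le Q(p):=\frac1{\beta(p+\delta)}+\log\frac{p+\delta}p+\frac{p^2-R^2}2\Big(\frac1{p^2}-\frac1{(p+\delta)^2}\Big).
\]
By approximation this holds for every convex body. Here $Q(R)=2\pi/f(\rho)$, and
\[
Q'(p)=\frac{\delta-1/\beta}{(p+\delta)^2}-(p^2-R^2)\Big(\frac1{p^3}-\frac1{(p+\delta)^3}\Big).
\]
If $\beta\delta\le1$, then $Q'<0$ for $p>R$, and the disk is the only minimizer.

Now let $K$ be the regular $N$-gon of area $\pi R^2$ centered at the origin. Then $e:=P(K)-2\pi R\sim\pi^3R/(3N^2)$. In polar coordinates $(r,\vartheta)$, write $\de K=\{r=R+\xi\}$ and $\de\Omega=\{r=\rho+\zeta\}$. We have $\xi,\zeta=O(N^{-2})$ and $\xi',\zeta'=O(N^{-1})$. The area constraint and Steiner's formulas give
\[
\int\xi\,d\vartheta=O(N^{-4}),\qquad\rho\int\zeta\,d\vartheta=\delta e+O(N^{-4}),\qquad P(\Omega)=2\pi\rho+e .
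\]
Let $u(r)=1-c\log(r/R)$ be the temperature for the disk, so that $c/\rho=\beta u(\rho)$. Outside $K$ take $\varphi=u+w$, where
\[
w=\big(1-u(R+\xi)\big)\big(1-N(r-R-\xi)\big)_+ .
\]
Then $\int|\nabla w|^2=O(N^{-3})$ and $\int\nabla u\cdot\nabla w=c\int(1-u(R+\xi))\,d\vartheta=O(N^{-4})$. Moreover, up to errors $O(N^{-4})$,
\[
\int_{\Omega\setminus K}|\nabla u|^2=2\pi c^2\log\frac\rho R+\beta^2u(\rho)^2\delta e,\qquad
\int_{\de\Omega}u^2=u(\rho)^2(2\pi\rho+e-2\beta\delta e).
\]
Hence $I_{\beta,\delta}(K)\le f(\rho)+\beta u(\rho)^2(1-\beta\delta)\,e+O(N^{-3})$. If $\beta\delta>1$, this is less than $f(\rho)$ for large $N$.
\end{proof}

\subsection{Convex sets of given perimeter}

Among planar convex sets of given perimeter, the segment minimizes logarithmic capacity \cite{psc}; for $p$-capacity see \cite{seg}. Here the outer boundary moves with the conductor. We adapt circular symmetrization \cite{ps} to the parallel curves.

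\begin{theorem}\label{segment}
Let $K\subset\R^2$ be a compact convex set which is invariant under a rotation of angle $2\pi/j$, for some integer $j\ge2$. Let $\Sigma$ be a segment of the same perimeter, that is, of length $P(K)/2$. Then $I_{\beta,\delta}(K)\ge I_{\beta,\delta}(\Sigma)$ for all $\beta,\delta>0$.
\end{theorem}

We shall compare $K$ with thin ellipses, for which we need a monotonicity property.

\begin{lemma}\label{mono}
If the conductor is an ellipse, the temperature satisfies $u_t\le0$ in the layer.
\end{lemma}

\begin{proof}
Take the axes of the ellipse as coordinate axes. The function $u$ is even in both variables and smooth in the closed layer, and $0\le u\le1$. In the upper half of the layer, $g=\de_2u$ is harmonic. It is nonpositive on the ellipse and zero on the horizontal axis. A positive maximum of $g$ would thus be attained on $\de\Omega$, and by symmetry at a point with normal $\nu=(\cos\alpha,\sin\alpha)$, $0<\alpha\le\pi/2$.

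Let $s$ be counterclockwise arclength on $\de\Omega$, with tangent $\nu^\perp$ and curvature $\kappa>0$. Using $\Delta u=0$ and differentiating the Robin condition, we find
\[
g_\nu\cos\alpha+g_s\sin\alpha=D^2u(\nu,\nu^\perp)=-(\kappa+\beta)u_s .
\]
At the maximum point $g_s=0$ and $g_\nu\ge0$, so $u_s\le0$. But then $g=-\beta u\sin\alpha+u_s\cos\alpha\le0$, a contradiction. Hence $x_2\de_2u\le0$, and likewise $x_1\de_1u\le0$. Along each normal ray the components of the normal have the signs of $x_1$ and $x_2$, so $u_t\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{segment}]
We may assume that $K$ is smooth, with $0<c_1<\lambda<c_2$. Let $K^*$ be an ellipse of the same perimeter $4A$. Measure its normal angle from the minor axis, and let $s^*(\theta)$ be its arclength. This function is concave on $[0,\pi/2]$, with $s^*(0)=0$ and $s^*(\pi/2)=A$. As the ellipse flattens, $s^*(\theta)\to A$ for each $\theta>0$. So every sufficiently thin ellipse has $s^*(\theta)\ge\min\{c_2\theta,\,A-c_1(\frac\pi2-\theta)\}$, and consequently
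\begin{equation}\label{dom}
\int_V\lambda\,d\theta\le4s^*(|V|/4)\qquad\text{for all measurable }V\subset[0,2\pi].
\end{equation}

The temperature of $K$ is smooth and $2\pi/j$-periodic in $\theta$. It is thus a $C^1$ limit of functions $\varphi=1-t\,q$, where $q$ is a polynomial in $t,\cos j\theta,\sin j\theta$ with $q_\theta\not\equiv0$. Fix such a $\varphi$.

The parallel curves of $K$ and $K^*$ at distance $t$ have equal length. On the second, let $\varphi^*(\cdot,t)$ be the function that is symmetric in both axes, nonincreasing for $\theta\in[0,\pi/2]$, and equimeasurable with $\varphi(\cdot,t)$ with respect to arclength. Then $\varphi^*=1$ on $\de K^*$. Also $\varphi^*$ is Lipschitz, since rearrangement preserves Lipschitz continuity along each curve, and a change $\eps$ in $t$ changes values and lengths by $O(\eps)$.

For all but finitely many $t$, $\varphi(\cdot,t)$ is a nonconstant trigonometric polynomial. Let $\tau$ be a regular value in its range. By symmetry, $V=\{\theta:\varphi(\theta,t)>\tau\}$ has endpoints $\theta_1,\dots,\theta_N$ with $N\ge4$. The point $\theta^*\in(0,\pi/2)$ where $\varphi^*=\tau$ is determined by
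\[
\int_V(\lambda+t)\,d\theta=4\big(s^*(\theta^*)+t\theta^*\big),
\]
and \eqref{dom} gives $4\theta^*\le|V|$. Put $w_i=1/|\varphi_s(\theta_i,t)|$ and $w^*=1/|\varphi^*_s(\theta^*,t)|$. Differentiating the last identity in $\tau$ and in $t$ gives
\[
\sum_iw_i=4w^*,\qquad|V|+\sum_iw_i\,\varphi_t(\theta_i,t)=4\theta^*+4w^*\varphi^*_t(\theta^*,t).
\]
So, with the weights $w_i$, the mean of $\varphi_t$ is at most $\varphi_t^*$, and the mean of $|\varphi_s|$ is $N/(4w^*)\ge|\varphi^*_s|$. Jensen's inequality gives
\[
\sum_iw_i|\nabla\varphi(\theta_i,t)|^2\ge4w^*\big[(\varphi^*_t)_-^2+(\varphi^*_s)^2\big].
\]
Integrating in $\tau$ and $t$, and writing $\Omega^*=K^*+\delta B$, we obtain
\[
E(\varphi)\ge\int_{\Omega^*\setminus K^*}\big[(\varphi^*_t)_-^2+(\varphi^*_s)^2\big]dx+\beta\int_{\de\Omega^*}(\varphi^*)^2d\mathcal H^1 .
\]
Let $u$ be the temperature of $K^*$, and let $\langle\cdot,\cdot\rangle$ be the bilinear form of its energy. By Lemma~\ref{mono}, $(\varphi^*_t)_-^2\ge2u_t\varphi^*_t-u_t^2$. Therefore, by the weak form of \eqref{pde},
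\[
E(\varphi)\ge2\langle u,\varphi^*\rangle-\langle u,u\rangle=I_{\beta,\delta}(K^*).
\]

Finally let $K^*$ shrink to $\Sigma$. The curves $\de\Omega^*$ converge in $C^1$ to $\de(\Sigma+\delta B)$. Hence $\Omega^*$ is the image of $\Sigma+\delta B$ under a bi-Lipschitz map, with constants tending to $1$, that takes $\Sigma$ to the major axis of $K^*$. Composing $u$ with this map gives $\liminf I_{\beta,\delta}(K^*)\ge I_{\beta,\delta}(\Sigma)$.
\end{proof}

\section{Remarks and Open Problems}

The test functions in the proof of Theorem~\ref{volume}(ii) vanish near $\de\Omega$. Hence the conclusion of (ii) also holds for $\beta=\infty$, that is, for the capacity of $\bar D$ relative to $D+\delta B$. The ball is thus not optimal even in the limit case that suggested its optimality in \cite{dnt}. Schwarz symmetrization compares this condenser with two concentric balls, but the outer one is in general larger than $B_{R+\delta}$.

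For connected planar sets, Theorem~\ref{conn} excludes the disk above the threshold. It does not say what replaces it.

\medskip\noindent\textbf{Open Problem 1.} \textit{For $n=2$ and $\beta(R+\delta)>1$, decide whether the infimum among connected open sets of area $\pi R^2$ is attained.}\medskip

The proof of Theorem~\ref{convex} uses Fourier series on the circle, which leaves the following question.

\medskip\noindent\textbf{Open Problem 2.} \textit{For $n\ge3$, find the exact range of parameters in which the ball is optimal among convex bodies of given volume.}\medskip

Theorem~\ref{segment} does not settle the first problem of \cite{dnt} in full. Symmetry enters its proof only through the bound $N\ge4$.

\medskip\noindent\textbf{Open Problem 3.} \textit{Remove the symmetry assumption from Theorem~\ref{segment}.}

\end{document}
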